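\documentclass{article}

\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\bm{d}}
\newcommand{\ba}{\bm{a}}
\newcommand{\Gnd}{\mathcal{G}(\dd)}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Ssmall}{S_{\mathrm{small}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MJ}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}

\title{Degrees in large induced subgraphs of random graphs\\ with given degree sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a uniformly random graph with degree sequence $\dd$, and let $S$ be a given set of vertices. Southwell and Wormald proved that, under a maximum degree condition, the degree sequence of $G[S]$ is concentrated around a deterministic sequence built from binomial distributions. We give a short proof of this theorem, with a slightly weaker hypothesis and a smaller probability of failure. The proof uses one switching, and only to obtain one upper bound: a prescribed pair of half-edges is hardly more likely to be joined in $G$ than in the configuration model. We also give a short deduction of their threshold for a giant component in $G[S]$.
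\end{abstract}

\section{Introduction}\label{sec:intro}

For a graphical sequence $\dd=(d(1),\dots,d(n))$, let $\Gnd$ denote the uniform probability space of simple graphs on $[n]$ with degree sequence $\dd$. Suppose that $G\in\Gnd$, and that a set $S\subset[n]$ carries a proportion $\gamma$ of the total degree. It is natural to guess that each edge at a vertex $v\in S$ leads into $S$ with probability about $\gamma$, almost independently of the others. The degree of $v$ in $G[S]$ should then be nearly $\mathrm{Bin}(d(v),\gamma)$.

This paper concerns the theorem of Southwell and Wormald \cite[Theorem 2.3]{SW} that makes this guess precise (see also the thesis \cite{Southwell}). They define a model sequence $\dd_H$ from these binomial distributions and compare it with the degree sequence $\dd_S$ of $G[S]$. With probability tending to 1 (a.a.s.), the large entries of the two sequences agree asymptotically, and each small value occurs about equally often in both.

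One reason to want such a result is that $G[S]$ is uniformly distributed once its degrees are known, so theorems about $\Gnd$ can be applied to it. Fountoulakis \cite{Fountoulakis} used this principle to locate the percolation threshold from the giant component criterion of Molloy and Reed \cite{MR}, and Janson \cite{Janson} treated percolation for a wider class of sequences. Both worked in the configuration model \cite{Bollobas}, which restricts the degrees considerably. Southwell and Wormald allow the maximum degree to be almost the square root of the number of edges, and combine their theorem with the general criterion of Joos, Perarnau, Rautenbach and Reed \cite{JPRR}.

The proof in \cite{SW} has three switching arguments. The first estimates the ratios of consecutive probabilities for one induced degree, and leads to tail bounds. The second moves three edges, and bounds the probability of an edge conditional on several induced degrees. The third uses that bound to repeat the first under the same conditioning. The resulting ratios are then multiplied and normalised to recover the binomial distribution.

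We replace all of this by a single inequality for labelled half-edges (Lemma~\ref{lem:switch}). It bounds from above the probability that a half-edge has a given partner. No switching is needed for a lower bound: the partner lies either in $S$ or outside $S$, so an upper bound for each alternative is a lower bound for the other. Multiplying these bounds produces the binomial probabilities directly, for vertices of every degree. For two vertices, the second moment method needs only an upper bound, and this is a union bound in which an edge between the two vertices contributes one extra term. We never condition on an induced degree in proving the theorem.

The inequality itself is of a familiar kind. It is a half-edge version of bounds of McKay \cite{McKay} and of Gao and Ohapkin \cite[Theorem 1]{GO}, and a switching for two prescribed half-edges appears in Gao and Wormald \cite{GW}. Gao and Ohapkin also observe that their bound gives binomial domination of induced degrees. Exposing labelled half-edges of a uniform simple graph is a device used in \cite{JP,JPRR}. From \cite{SW} we retain the division into large and small degrees, the second moment method for the latter, and the way of locating entries of $\dd_H$. Our contribution is the shorter route between these ingredients. The proof is in Section~\ref{sec:dist}, and the only probabilistic results it quotes are the inequalities of Chernoff and Markov.

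Section~\ref{sec:giant}, which is not needed for the main theorem, deduces the giant component threshold for $G[S]$. We do not revisit the further applications in \cite{SW} to a randomly chosen set $S$.

\section{Main results}\label{sec:results}

We mostly use the notation of \cite{SW}. Let $1\le d(1)\le\dots\le d(n)=\Delta$ be integers with even sum $M$. Asymptotics are as $n\to\infty$, and inequalities are claimed only for sufficiently large $n$. We write $x=y(1\pm z)$ to mean $|x-y|\le zy$. Let $S=\{i_1<\dots<i_s\}\subset[n]$ and $\Sbar=[n]\setminus S$. For a positive function $\delta=\delta(n)\to0$, put
\[
 d(S)=\sum_{v\in S}d(v),\qquad \gamma=\frac{d(S)}{M},\qquad J=\delta^{-1/16}\gamma^{-1}\log M .
\]
Note that $J\ge\gamma J\to\infty$. Our standing assumption is that
\begin{equation}\label{eq:cond}
 \Delta^2J^9\le d(S)\qquad\text{and}\qquad \gamma<1-c
\end{equation}
for some constant $c>0$, on which implicit constants may depend.

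In \cite{SW} it is assumed that $\gamma<1-c$, that $\delta^{-1}=O(\log\log M)$, and that
\[
 \Delta^2(\gamma^{-1}\log M)^{12}\le\delta\, d(S).
\]
The last inequality is the same as $\Delta^2J^{12}\le\delta^{1/4}d(S)$, so those hypotheses imply \eqref{eq:cond}. As there, it is unnecessary to assume that $\Gnd$ is non-empty.

\begin{proposition}
If \eqref{eq:cond} holds, then $\dd$ is graphical.
\end{proposition}

\begin{proof}
By the Erd\H{o}s--Gallai theorem \cite{EG}, it suffices that for each $k$ the sum of the $k$ largest entries is at most $k(k-1)+\sum_{j\le n-k}\min\{d(j),k\}$. That sum of entries is at most $k\Delta$, which settles $k>\Delta$. For $k\le\Delta$ we have $\min\{d(j),k\}\ge kd(j)/\Delta$, and hence $\sum_{j\le n-k}\min\{d(j),k\}\ge k(M-\Delta^2)/\Delta\ge k\Delta$.
\end{proof}

For $G\in\Gnd$ and $v\in S$, let $X_v$ be the degree of $v$ in $G[S]$. Let $\dd_S=(d_S(1),\dots,d_S(s))$ list these degrees in non-decreasing order. The number of entries of a sequence $\ba$ equal to $i$ is denoted by $n_i(\ba)$.

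\begin{definition}[\cite{SW}]\label{def:dh}
Let $Z_j\sim\mathrm{Bin}(j,\gamma)$, and for integers $k\ge-1$ set
\[
 N(k)=\Big\lfloor\sum_{v\in S}\PP(Z_{d(v)}\le k)+\frac12\Big\rfloor .
\]
The sequence $\dd_H=(d_H(1),\dots,d_H(s))$ is the non-decreasing sequence with $n_k(\dd_H)=N(k)-N(k-1)$ for all $k\ge0$.
\end{definition}

The following is the main theorem. It contains \cite[Theorem 2.3]{SW}, which has constants $8$ and $12$ in place of $3$ and $7$, and failure probability $O(1/\sqrt{\log M})$.

\begin{theorem}\label{thm:main}
Suppose that $(\dd,S)$ satisfies \eqref{eq:cond}. Then with probability $1-O(\delta^{1/16}/\log M)$ all of the following hold:
\begin{enumerate}[label=(\alph*)]
 \item $d_S(k)=\gamma d(i_k)(1\pm3\delta^{1/64})=d_H(k)(1\pm7\delta^{1/64})$ whenever $d(i_k)\ge\delta^{1/32}J$;
 \item $\max\{d_S(k),d_H(k)\}\le2\gamma\delta^{1/32}J$ whenever $d(i_k)<\delta^{1/32}J$;
 \item $\displaystyle |n_i(\dd_S)-n_i(\dd_H)|\le\frac{\gamma n_i(\dd_H)}{J^3}+\gamma J^5$ whenever $0\le i\le\frac12\gamma J$.
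\end{enumerate}
\end{theorem}

The proof also gives (a) and (b) with $X_{i_k}$ in place of $d_S(k)$.

To state the application we need two parameters from \cite{JPRR}. For a non-decreasing sequence $\ba=(a(1),\dots,a(s))$ of non-negative integers, let $j_{\ba}$ be the least $j$ with $\sum_{k\le j}a(k)(a(k)-2)>0$, or $s$ if there is no such $j$. Define
\[
 R(\ba)=\sum_{k\ge j_{\ba}}a(k),\qquad \MJ(\ba)=\sum_{k:\,a(k)\ne2}a(k).
\]

\begin{theorem}[{cf.\ \cite[Theorem 2.4]{SW}}]\label{thm:giant}
Suppose that $(\dd,S)$ satisfies \eqref{eq:cond}. Then a.a.s.\ the number $s^*$ of non-isolated vertices of $G[S]$ is $(1+o(1))(s-n_0(\dd_H))$. Moreover:
\begin{enumerate}[label=(\alph*)]
 \item if $R(\dd_H)=\Omega(\gamma^2M)$, then for some constant $\kappa>0$, a.a.s.\ $G[S]$ has a component of order at least $\kappa s^*$;
 \item if $R(\dd_H)=o(\gamma^2M)$, then for every constant $\kappa>0$, a.a.s.\ $G[S]$ has no such component.
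\end{enumerate}
\end{theorem}

By passing to subsequences, we see that the condition in (a) is necessary as well as sufficient.

\section{Distribution of the induced degrees}\label{sec:dist}

This section contains the whole proof of Theorem~\ref{thm:main}. Give each vertex $v$ a \emph{bin} of $d(v)$ labelled \emph{points}, and write $\bar x$ for the vertex whose bin contains the point $x$. A \emph{pairing} is a perfect matching of the $M$ points. It defines a multigraph with one edge $\bar x\bar y$ for each pair $xy$, and is called \emph{simple} if this multigraph is simple. Every graph in $\Gnd$ arises from exactly $\prod_v d(v)!$ pairings. We may therefore take $G$ to be the graph of a uniformly random simple pairing $P$. We say that a point $x$ is in $S$ if $\bar x\in S$, so there are $\gamma M$ points in $S$ and $(1-\gamma)M$ in $\Sbar$.

Define $\eta$ by $1+\eta=M/(M-8\Delta^2)$. By \eqref{eq:cond},
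\begin{equation}\label{eq:eta}
 0<\eta=O(\gamma J^{-9}).
\end{equation}

\begin{lemma}\label{lem:switch}
Let $F$ be a set of at most $2\Delta$ pairs with $\PP(F\subseteq P)>0$, and let $xy\notin F$. Then
\[
 \PP(xy\in P\mid F\subseteq P)\le\frac{1+\eta}{M}.
\]
Consequently $\PP(F\subseteq P)\le((1+\eta)/M)^{|F|}$ for every set $F$ of at most $2\Delta$ pairs.
\end{lemma}

\begin{proof}
Take a simple pairing containing $F\cup\{xy\}$. Choose a point $a$, with partner $b$, such that
\begin{enumerate}[label=(\roman*),nosep]
 \item $ab\notin F$;
 \item $\bar a$ is neither equal nor adjacent to $\bar x$;
 \item $\bar b$ is neither equal nor adjacent to $\bar y$.
\end{enumerate}
These conditions exclude at most $4\Delta+2\Delta(\Delta+1)\le8\Delta^2$ of the $M$ points. Since $\bar x$ and $\bar y$ are adjacent, neither of them equals $\bar a$ or $\bar b$. Now replace the pairs $xy$ and $ab$ by $xa$ and $yb$. The two new edges are distinct, are not loops, and were not already present. So the result is a simple pairing containing $F$.

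The result determines $a$ and $b$, as the partners of $x$ and $y$, and hence it determines the original pairing. Thus $(M-8\Delta^2)\,\PP(F\cup\{xy\}\subseteq P)\le\PP(F\subseteq P)$, which is the first claim. The second follows by adding the pairs one at a time.
\end{proof}

For $v\in S$, write
\[
 b_v(i)=\PP(Z_{d(v)}=i)=\binom{d(v)}{i}\gamma^i(1-\gamma)^{d(v)-i}.
\]

\begin{lemma}\label{lem:binomial}
For all distinct $u,v\in S$ and all $i\ge0$,
\begin{gather}
 \Big(1-\frac{\eta}{c\gamma}\Big)^{d(v)}b_v(i)\le\PP(X_v=i)\le(1+\eta)^{d(v)}b_v(i),\label{eq:one}\\
 \PP(X_u=X_v=i)\le(1+\eta)^{d(u)+d(v)}(1+J^{-8})\,b_u(i)b_v(i).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
Reveal the partners of the points of $v$ in order. Since $P$ has no loops, each step reveals a new pair, and the history before it is an event $\{F\subseteq P\}$ with $|F|<\Delta$. By Lemma~\ref{lem:switch}, the conditional probabilities that the next partner is in $S$ and in $\Sbar$ are at most $(1+\eta)\gamma$ and $(1+\eta)(1-\gamma)$ respectively. They sum to 1, so they are at least $\gamma-\eta$ and $1-\gamma-\eta$ respectively. Both $\gamma$ and $1-\gamma$ are at least $c\gamma$. Multiplying over the $d(v)$ steps, and summing over the $\binom{d(v)}{i}$ choices of the steps that lead into $S$, gives \eqref{eq:one}.

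For \eqref{eq:two} we may assume that $i\le\min\{d(u),d(v)\}$. Put $t=d(u)+d(v)$. In each of the two bins, mark the $i$ points that are to have partners in $S$. Given the marking, we count the possibilities for the set $F$ of pairs meeting these bins.
\begin{itemize}
 \item If $u$ and $v$ are not adjacent, then $|F|=t$, and there are at most $(\gamma M)^{2i}((1-\gamma)M)^{t-2i}$ possibilities.
 \item If they are adjacent, then exactly one pair joins the bins, and both of its points are marked. So $|F|=t-1$, and there are at most $i^2(\gamma M)^{2i-2}((1-\gamma)M)^{t-2i}$ possibilities.
\end{itemize}
By Lemma~\ref{lem:switch} and the union bound, the marking occurs with probability at most
\[
 (1+\eta)^t\gamma^{2i}(1-\gamma)^{t-2i}\Big(1+\frac{i^2}{\gamma^2M}\Big).
\]
There are $\binom{d(u)}{i}\binom{d(v)}{i}$ markings, and $i^2/(\gamma^2M)\le\Delta^2/(\gamma d(S))\le J^{-8}$ by \eqref{eq:cond}.
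\end{proof}

\subsection{Concentration of individual degrees}

We treat parts (a) and (b) together. Let
\[
 \eps=\delta^{1/64},\qquad L=\gamma\delta^{1/32}J=\eps^{-2}\log M,
\]
and for $v\in S$ define
\[
 m_v=\max\{\gamma d(v),L\},\qquad I_v=[\gamma d(v)-3\eps m_v,\ \gamma d(v)+3\eps m_v].
\]
Let $\cE$ be the event that $X_v\in I_v$ for all $v\in S$. We use Chernoff's inequality in the following form, which is immediate from \cite[Theorem 2.1]{JLR}: if $Z$ is binomial, $m\ge\EE Z$ and $0<\alpha\le1$, then $\PP(|Z-\EE Z|\ge\alpha m)\le2\exp(-\alpha^2m/3)$.

\begin{lemma}\label{lem:window}
We have $\PP(\cE)\ge1-2/M$ and
\begin{equation}\label{eq:tails}
 \sum_{v\in S}\PP(Z_{d(v)}\notin I_v)\le2/M .
\end{equation}
For every $k\in[s]$ we have $d_H(k)\in I_{i_k}$, and if $\cE$ holds then also $d_S(k)\in I_{i_k}$.
\end{lemma}

\begin{proof}
Chernoff's inequality gives $\PP(Z_{d(v)}\notin I_v)\le2\exp(-3\eps^2m_v)$. Since $J^{-1}\le\eps^4$, \eqref{eq:eta} implies that $\eta\le\eps^2\gamma$, and so $(1+\eta)^{d(v)}\le\exp(\eps^2m_v)$. By \eqref{eq:one}, both $\PP(X_v\notin I_v)$ and $\PP(Z_{d(v)}\notin I_v)$ are therefore at most $2\exp(-2\eps^2m_v)\le2M^{-2}$. As $s\le M$, summing over $v$ proves the first two claims.

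Write $I_{i_k}=[\ell,r]$. Since $3\eps<1$, both endpoints of $I_v$ are non-decreasing functions of $d(v)$. On $\cE$, it follows that $X_{i_1},\dots,X_{i_k}\le r$ and $X_{i_k},\dots,X_{i_s}\ge\ell$, and so $d_S(k)\in[\ell,r]$. In the same way, \eqref{eq:tails} gives
\[
 \sum_{v\in S}\PP(Z_{d(v)}\le r)\ge k-\frac2M,\qquad \sum_{v\in S}\PP(Z_{d(v)}<\ell)\le k-1+\frac2M .
\]
By Definition~\ref{def:dh}, rounding these sums gives the numbers of entries of $\dd_H$ that are at most $r$ and less than $\ell$ respectively. Hence $d_H(k)\in[\ell,r]$.
\end{proof}

\subsection{Concentration of the counts of small degrees}

Let $\Ssmall=\{v\in S:d(v)\le J\}$, and define
\[
 Y_i=|\{v\in\Ssmall:X_v=i\}|,\qquad y_i=\sum_{v\in\Ssmall}b_v(i),\qquad t_i=\frac12\Big(\frac{\gamma y_i}{J^3}+\gamma J^5\Big).
\]

\begin{lemma}\label{lem:counts}
Uniformly for $i\ge0$, we have $\PP(|Y_i-y_i|>t_i)=O((\gamma J)^{-2})$.
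\end{lemma}

\begin{proof}
For vertices in $\Ssmall$, \eqref{eq:eta} shows that all the error factors in Lemma~\ref{lem:binomial} are $1+O(J^{-8})$. Thus $\EE Y_i=(1+O(J^{-8}))y_i$ and $\EE[Y_i(Y_i-1)]\le(1+O(J^{-8}))y_i^2$, and so
\[
 \EE(Y_i-y_i)^2=\EE[Y_i(Y_i-1)]+\EE Y_i-2y_i\EE Y_i+y_i^2=O(y_i+J^{-8}y_i^2).
\]
We have $t_i^2\ge(\gamma J)^2y_i$ by the inequality of arithmetic and geometric means. Also $4t_i^2\ge(\gamma J)^2J^{-8}y_i^2$. Hence $\EE(Y_i-y_i)^2=O(t_i^2/(\gamma J)^2)$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cE$ holds and that $|Y_i-y_i|\le t_i$ for all $0\le i\le\frac12\gamma J$. By Lemmas~\ref{lem:window} and~\ref{lem:counts}, and since $\gamma J\le M$, this fails with probability $O(1/(\gamma J))=O(\delta^{1/16}/\log M)$.

Both $d_S(k)$ and $d_H(k)$ lie in $I_{i_k}$. If $d(i_k)\ge\delta^{1/32}J$, then $m_{i_k}=\gamma d(i_k)$, so both are $\gamma d(i_k)(1\pm3\eps)$ and their ratio is $1\pm7\eps$. Otherwise both are at most $(1+3\eps)L\le2L$. This proves (a) and (b).

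Now let $0\le i\le\frac12\gamma J$. If $v\in S\setminus\Ssmall$, then $\gamma d(v)>\gamma J\ge L$, so every element of $I_v$ exceeds $(1-3\eps)\gamma J>i$. Hence $n_i(\dd_S)=Y_i$, and $\sum_{v\in S\setminus\Ssmall}b_v(i)\le2/M$ by \eqref{eq:tails}. Definition~\ref{def:dh} gives $|n_i(\dd_H)-\sum_{v\in S}b_v(i)|\le1$, and so $|n_i(\dd_H)-y_i|\le2$. Therefore
\[
 |n_i(\dd_S)-n_i(\dd_H)|\le t_i+2\le\frac{\gamma(n_i(\dd_H)+2)}{2J^3}+\frac{\gamma J^5}{2}+2\le\frac{\gamma n_i(\dd_H)}{J^3}+\gamma J^5,
\]
because $\gamma J^5\to\infty$. This proves (c).
\end{proof}

\section{Giant components in $G[S]$}\label{sec:giant}

As in \cite{SW}, we obtain Theorem~\ref{thm:giant} from the following criterion.

\begin{theorem}[{\cite[Theorems 1 and 2]{JPRR}}]\label{thm:jprr}
Let $\ba$ be a graphical sequence with $m$ entries, all positive, where $m\to\infty$ and $\MJ(\ba)\to\infty$. If $R(\ba)=\Omega(\MJ(\ba))$, then for some constant $\kappa>0$, a.a.s.\ $\mathcal G(\ba)$ has a component of order at least $\kappa m$. If $R(\ba)=o(\MJ(\ba))$, then for every constant $\kappa>0$, a.a.s.\ it has no such component.
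\end{theorem}

The comparison of $R(\dd_S)$ with $R(\dd_H)$ rests on a Lipschitz property of $R$.

\begin{lemma}\label{lem:lipschitz}
If $\ba$ and $\ba'$ are non-decreasing sequences of the same length with entries in $\{0,\dots,\Delta\}$, then
\[
 |R(\ba)-R(\ba')|\le4\|\ba-\ba'\|_1+\Delta .
\]
\end{lemma}

\begin{proof}
For $0\le\alpha\le1$ and $t\ge0$, let $f_\alpha(t)=t\min\{1,\alpha(t-2)\}$. Where $\alpha(t-2)<1$ the derivative is $2\alpha(t-1)\in[-2,4]$, and where $\alpha(t-2)>1$ it is 1. So $f_\alpha$ is $4$-Lipschitz, and it suffices to prove that
\[
 R(\ba)-\Delta\le\max_{0\le\alpha\le1}\sum_kf_\alpha(a(k))\le R(\ba).
\]
Put $j=j_{\ba}$ and $Q(h)=\sum_{k\le h}a(k)(a(k)-2)$. For every $\alpha$, the sum is at most $\alpha Q(j-1)+R(\ba)\le R(\ba)$. If $Q(j)>0$, then $a(j)\ge3$, and for $\alpha=1/(a(j)-2)$ the sum equals $\alpha Q(j)+R(\ba)-a(j)\ge R(\ba)-\Delta$. If $Q(j)\le0$, then $j$ is the last index, so $R(\ba)\le\Delta$ and we may take $\alpha=0$.
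\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Put $W=\gamma^2M=\gamma d(S)$. Then $\gamma s\le W$, and \eqref{eq:cond} implies that $\Delta^2+\gamma J^7=o(W)$ and $s\ge d(S)/\Delta\ge J^9$. Suppose that (a)--(c) of Theorem~\ref{thm:main} hold. Since $\PP(Z_{d(v)}=0)\le1-\gamma$, we have $s-n_0(\dd_H)\ge\gamma s-1\to\infty$. By (c), $|n_0(\dd_S)-n_0(\dd_H)|=o(\gamma s)$. This proves the claim about $s^*$.

Next we show that $\|\dd_S-\dd_H\|_1=o(W)$. The indices covered by (a) contribute $O(\eps W)$. For any other index $k$, (b) shows that $|d_S(k)-d_H(k)|$ is the number of integers $h\in[0,2L)$ such that exactly one of $d_S(k)$ and $d_H(k)$ is at most $h$. For a given such $h$, the number of indices with this property is at most
\[
 \Big|\sum_{i\le h}\big(n_i(\dd_S)-n_i(\dd_H)\big)\Big|\le\gamma sJ^{-3}+\gamma J^6,
\]
by (c) and the inequality $2L\le\frac12\gamma J$. There are at most $J$ values of $h$, so these indices contribute at most $WJ^{-2}+\gamma J^7=o(W)$. Lemma~\ref{lem:lipschitz} now gives $R(\dd_S)=R(\dd_H)+o(W)$.

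Let $g(t)=t$ for integers $t\ne2$, and $g(2)=0$. This function is $3$-Lipschitz, so
\[
 \MJ(\dd_S)=\MJ(\dd_H)+o(W)=\sum_{v\in S}\EE g(Z_{d(v)})+o(W),
\]
where the rounding in Definition~\ref{def:dh} costs at most $\Delta^2$. We have $\EE g(Z_j)=\gamma j\,(1-\PP(Z_{j-1}=1))$. Moreover $\PP(Z_m=1)\le\max\{\gamma,\frac12\}$, since $m\gamma(1-\gamma)^{m-1}\le(1-1/m)^{m-1}\le\frac12$ for $m\ge2$. As $\gamma<1-c$, it follows that $\MJ(\dd_S)=\Theta(W)$.

Finally, condition on $(X_v)_{v\in S}$. Then $G[S]$ is uniform among the graphs on $S$ with these degrees, because replacing it by any other such graph leaves $G$ in $\Gnd$. Deleting the isolated vertices changes neither $R$ nor $\MJ$. The estimates above are uniform over the outcomes satisfying (a)--(c), so Theorem~\ref{thm:jprr}, applied to the least favourable such outcome for each $n$, gives both remaining claims.
\end{proof}

\end{document}
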